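\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\x}{\underline{x}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\free}[1]{\langle #1\rangle}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ncrank}{ncrank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Black-box Identity Testing of Noncommutative Rational Circuits with One Inversion Stage in Randomized Polynomial Time}
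\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rational identity testing (RIT), introduced by Hrube\v{s} and Wigderson, asks whether a noncommutative computation with inverse gates outputs zero in the free skew field. For formulas the problem is now well understood. The algorithms rely on the fact that a formula has a small linear representation, and this fails for circuits even without inverse gates.

We give a randomized polynomial-time black-box test for \emph{circuits} of polynomial degree with one inversion stage. These include all polynomial-degree circuits of inversion height one, and all rational formulas, of any inversion height, whose leaves are polynomial-degree circuits. The test comes from dimension bounds that do not depend on the size of a linear representation. The noncommutative rank of an $m\times m$ matrix $Q$ of polynomials of degree $D$ is attained on matrices of every dimension greater than $mD$. A nonzero polynomial of degree $E$ in the variables and the entries of $Q^{-1}$ has an invertible value in dimension $O(E(mD)^5)$. We also show that RIT for these circuits is equivalent, under deterministic polynomial-time reductions, to identity testing of division-free circuits, and that divisions can be eliminated from polynomial-degree circuits of inversion height two.
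\end{abstract}

\section{Introduction}\label{sec:intro}

Formulas and circuits are the two basic models of algebraic computation. A circuit may reuse an intermediate result and a formula may not. When the variables do not commute, reuse can save an exponential amount of work. The palindrome polynomial $\sum_{w\in\{x_1,x_2\}^D} w\,w^{\mathrm{rev}}$ has a circuit of size $O(D)$, but every formula or algebraic branching program (ABP) for it has size $2^{\Omega(D)}$ \cite{Nis91}.

A formula or circuit with inverse gates computes an element of the \emph{free skew field} \cite{Ami66,Coh95}. Its \emph{inversion height} is the largest number of inverse gates on a path. Noncommutative fractions have no common denominators, so even inverses that are not nested cannot be moved to the output. Hrube\v{s} and Wigderson \cite{HW15} asked whether such a computation can be efficiently tested for zero, which is the \emph{rational identity testing} problem (RIT), and whether its inverse gates can be eliminated when the output is a polynomial. Both questions lead to a third one: \emph{how large must matrices be before a nonzero rational expression is defined and nonzero on them?}

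For formulas this is settled. A rational formula is an entry of the inverse of a small linear pencil \cite{HW15}, and Derksen and Makam \cite{DM17} showed that matrices of linear dimension suffice for pencils. Deterministic white-box algorithms are due to Garg, Gurvits, Oliveira and Wigderson \cite{GGOW16} and to Ivanyos, Qiao and Subrahmanyam \cite{IQS18}. Arvind, Chatterjee and Mukhopadhyay constructed quasipolynomial-size hitting sets, first for inversion height two \cite{ACM22} and then for every height \cite{ACM24}. Polynomial-size hitting sets over $\Q$ have recently been announced \cite{OAI26}.

Much less is known for circuits. Without inverse gates, a nonzero polynomial of degree $D$ is nonzero on matrices of dimension $O(D)$, however many monomials it has. This gives the randomized test of Bogdanov and Wee \cite{BW05} for circuits of polynomial degree. With inverse gates, efficient tests were known when only the variables are inverted \cite{ACDM19}, and for restricted circuits that still have small pencils \cite{ACGMR23}. The bound of \cite{DM17} is exponential for general circuits, because their pencils are exponentially large. To our knowledge, no efficient test was known even for an identity $f_1f_2^{-1}f_3=f_4$ between four circuits of polynomial degree. We prove a Bogdanov--Wee theorem for the following class.

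\begin{definition}\label{def:stage}
A circuit has \emph{one inversion stage} if it is given in the form
\[
\rr=P\bigl(\x,\Psi_1(g),\ldots,\Psi_h(g)\bigr),
\]
where $g=(g_1,\ldots,g_p)$ is computed from $\x=(x_1,\ldots,x_n)$ by a division-free circuit, the $\Psi_i$ are rational formulas, and $P$ is a division-free circuit. Its \emph{size} is the total number of gates. Its \emph{degree} is the larger of the formal degrees of the two division-free circuits.
\end{definition}

The formulas $\Psi_i$ may have any inversion height, and $P$ may reuse their values freely. Taking $\Psi_i=g_i^{-1}$ gives every circuit of inversion height one, with the size at most doubled. A circuit is \emph{correct} if it never inverts the zero element of the free skew field.

\begin{theorem}\label{thm:main}
Let $\rr\ne0$ be computed over $\Q$ by a correct circuit with one inversion stage, of size $s$ and degree $D$. Let $N=576\,s^5D^6$, and substitute for the variables $N\times N$ matrices with independent uniform entries from $\{1,\ldots,10s^2D^2N^2\}$. With probability at least $1/2$, the circuit is defined and its value is invertible. Hence RIT for such circuits has a randomized black-box algorithm with one-sided error and running time $\poly(n,s,D)$.
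\end{theorem}

Theorem~\ref{thm:main} follows from an algebraic statement in which circuits do not appear. We write $\ncrank Q$ for the rank of $Q$ over the free skew field.

\begin{theorem}\label{thm:dimension}
Let $\F$ be an infinite field, let $D,E\ge1$, and let $Q$ be an $m\times m$ matrix whose entries are polynomials in $\F\free{\x}$ of degree at most $D$.
\begin{enumerate}
\item For every $k>mD$, the maximum of $\rank Q(X)$ over $X\in\M_k(\F)^n$ is $k\cdot\ncrank Q$.
\item Suppose that $\ncrank Q=m$. Let $\rr=P(\x,Q^{-1})$, where $P$ is a polynomial of degree at most $E$ in $\x$ and the entries of $Q^{-1}$. If $\rr\neq0$, then for every $N\ge18E(mD)^5$ there is an $X\in\M_N(\F)^n$ at which both $Q$ and $\rr$ are invertible.
\end{enumerate}
\end{theorem}

The polynomials here may have exponentially many monomials. For $D=1$, part~1 is the theorem of Derksen and Makam up to an additive constant in the dimension. In general it gives a randomized polynomial-time algorithm for the noncommutative rank of a matrix whose entries are circuits of polynomial degree.

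Removing the randomness from Theorem~\ref{thm:main} would in particular derandomize identity testing of division-free circuits, for which no deterministic polynomial-time algorithm is known. In the white-box setting we show that this is the only obstacle. Let PIT denote identity testing for division-free noncommutative circuits over $\Q$. Degree bounds are always given in unary.

\begin{theorem}\label{thm:reduction}
The following problems over $\Q$ can be solved in deterministic polynomial time with an oracle for PIT.
\begin{enumerate}
\item Given a matrix whose entries are division-free circuits, compute its noncommutative rank and a matrix tuple that attains it.
\item Given a circuit with one inversion stage, decide whether it is correct, and whether it computes zero.
\end{enumerate}
\end{theorem}

Finally, we obtain a noncommutative form of Strassen's elimination of divisions.

\begin{corollary}\label{cor:division}
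Let $\F$ be infinite, and let a correct rational circuit of size $s$ compute a polynomial $f$. Suppose that the input of every inverse gate is computed by a subcircuit with one inversion stage and degree at most $D$. Then $f$ has a division-free circuit of size $\poly(s,D,\deg f)$. In particular, this holds for every circuit of inversion height two whose formal degree is at most $D$ when the outputs of inverse gates are counted as variables.
\end{corollary}

These results do not settle RIT for all circuits. We do not handle exponential degree, and the identity test does not extend to a second inversion stage. Section~\ref{sec:conclusion} says where the argument stops.

\subsection*{Proof Idea}

We follow the plan used in \cite{ACM22}: find a matrix point in the domain, expand the function as a power series around it, and truncate the series. For formulas, both the dimension of the point and the truncation degree are bounded through a small linear representation. We replace both uses of that representation by counting the zeros of a determinant.

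To find the point, we start in a large dimension and remove one index at a time, as in \cite{DM17,IQS18}. The generic rank of $Q$ in dimension $k$ is a multiple of $k$, so a loss of less than $k$ in the rank can always be recovered. For a linear pencil, removing an index changes the rank by $O(m)$. For a dense polynomial it may change the whole matrix. We therefore do not remove a fixed index. We move a $(k+1)$-dimensional tuple along a line on which its rows vanish one after another, at $k+1$ distinct points. A nonzero minor has degree at most $mD(k+1)$ on this line. At one of the points it vanishes to order at most $mD$, and there the rank has dropped by at most $mD$.

For the truncation we must bound the order of vanishing of $P(\x,Q^{-1})$. The usual bound, due to Sch\"utzenberger, is the size of a linear representation \cite{BR11}, which is exponential here. We first treat series $\alpha+\sum_jp_jQ^{-1}q_j$ with arbitrarily many terms. After a left quotient by one word of length $D+1$, only $mD$ terms remain. What is left is a Schur complement of a small polynomial matrix, and its order is bounded by the degree of a determinant. It follows that, modulo the ideal $J$ annihilated by these series, every word of a certain length $\ell$ reduces to shorter words. A polynomial of degree $E$ in such series annihilates $J^E$, and modulo $J^E$ every word of length $E\ell$ reduces to shorter words. This last step does not depend on the number of monomials of $P$.

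\subsection*{Organization}

Section~\ref{sec:prelim} contains the background. Section~\ref{sec:rank} proves the bound for the rank of a polynomial matrix, and Section~\ref{sec:order} the bound for the order of vanishing. Section~\ref{sec:together} derives the results stated above. Section~\ref{sec:conclusion} lists what remains open.

\section{Background and Notation}\label{sec:prelim}

Throughout, $\F$ is an infinite field, $\F\free{\x}$ is the free algebra, and $\F\ser{\x}$ is the ring of noncommutative power series. A \emph{tuple of dimension $k$} is an element of $\M_k(\F)^n$. If $Q$ is an $m\times m$ polynomial matrix and $X$ has dimension $k$, then $Q(X)$ is an $mk\times mk$ matrix over $\F$. The degree of a polynomial matrix or vector is the largest degree of an entry.

\subsection{Algebraic Complexity}

The \emph{formal degree} of a leaf, whether a variable or a constant, is $1$. That of a sum gate is the maximum, and that of a product gate the sum, of the formal degrees of its inputs. Since constants are counted, a circuit over $\Q$ of formal degree $D$ can be evaluated on rational matrices in time polynomial in $D$ and the input length.

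\begin{fact}[{\cite[Theorem 2.5 and Proposition 7.1]{HW15}}]\label{fact:pencil}
To each rational formula $\Psi$ of size $t$ one can assign, in polynomial time, a square matrix $A_\Psi$ of size at most $2t$ and degree at most one with the following property. At a tuple of matrices, or of elements of a skew field, $\Psi$ is defined if and only if $A_{\Psi'}$ is invertible for every subformula $\Psi'$. In that case the value of $\Psi$ is a fixed entry of $A_\Psi^{-1}$.
\end{fact}

\subsection{The Free Skew Field and Generic Matrices}

The \emph{generic tuple} $\xi$ of dimension $k$ has $nk^2$ commuting indeterminates as its entries.

\begin{fact}[{Amitsur; see \cite[Section 3.2]{Row80}}]\label{fact:amitsur}
The matrices of the generic tuple lie in a division subalgebra of $\M_k(\F(\xi))$.
\end{fact}

Gaussian elimination over this division algebra shows that $\rank Q(\xi)$ is a multiple of $k$. This is the regularity lemma of \cite{IQS17}, with the proof given in \cite{DM18}. It also follows that a rational expression which is defined and nonzero somewhere in dimension $k$ is invertible on a dense open set of tuples of dimension $k$. The same holds for an expression $P(\x,Q^{-1})$, which we call \emph{defined} at $X$ if $Q(X)$ is invertible. In particular, every nonzero polynomial has an invertible value.

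We use the following standard description of the free skew field by matrix evaluations \cite{Ami66,Coh95,HW15}.

\begin{fact}\label{fact:free}
\begin{enumerate}
\item $\ncrank Q$ is the maximum of $\rank Q(X)/k$ over all $k$ and all tuples $X$ of dimension $k$.
\item A correct rational circuit, or an expression $P(\x,Q^{-1})$ with $Q$ invertible over the free skew field, is zero in the free skew field if and only if it vanishes at every tuple where it is defined.
\end{enumerate}
\end{fact}

\subsection{Expansion at a Matrix Point}\label{sec:shift}

For a series $f$ and a word $w$, let $[w]f$ be the coefficient of $w$, and let $f(0)$ be the constant term. If $f\ne0$, then $\ord f$ is the least length of a word with nonzero coefficient. The \emph{left quotient} $\partial_uf$ by a word $u$ is given by $[w]\partial_uf=[uw]f$. Right quotients are defined symmetrically. Quotients of matrices are taken entry by entry. For a letter $a$,
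\begin{equation}\label{eq:product}
\partial_{ua}f=\partial_a\partial_uf,\qquad \partial_a(fg)=(\partial_af)\,g+f(0)\,\partial_ag .
\end{equation}

We expand at a matrix point as in \cite{HW15,Vol18,ACM22}. Let $\Phi$ be a rational circuit or an expression $P(\x,Q^{-1})$, defined at a tuple $V$ of dimension $d$. Let $Z=(Z_1,\ldots,Z_n)$ consist of $d\times d$ matrices whose entries are $nd^2$ new noncommuting variables. When $\Phi$ is evaluated at $V+Z$, every matrix to be inverted has an invertible constant term. So $\Phi(V+Z)$ is a $d\times d$ matrix of power series in the new variables.

Substituting $k\times k$ matrices for the new variables turns $Z$ into a tuple $T$ of dimension $dk$, and every such tuple arises in this way. For a word $w=b_1\cdots b_K$ in the new variables, the \emph{path tuple} $T_w$ is obtained by substituting $\sum_{t:\,b_t=b}e_{t,t+1}\in\M_{K+1}(\F)$ for each variable $b$. Here $e_{i,j}$ is a matrix unit.

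\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item If a word $w$ of length $K$ has a nonzero coefficient in some entry of $\Phi(V+Z)$, then $\Phi$ is defined and nonzero at $V\otimes I_{K+1}+T_w$.
\item $\Phi$ is zero in the free skew field if and only if $\Phi(V+Z)=0$.
\item If $\Phi$ is a circuit of size $s$, then the homogeneous components of degree at most $K$ of the entries of $\Phi(V+Z)$ have division-free circuits of size and formal degree $\poly(s,d,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every product of more than $K$ of the matrices defining $T_w$ is zero. Substituting them is therefore a ring homomorphism on power series, so it respects inverses. The $(1,K+1)$ entry of the image of a series $f$ is $[w]f$. This proves part~1, and with Fact~\ref{fact:free} one direction of part~2.

Conversely, suppose that $\Phi(V+Z)=0$ and that $\Phi$ is defined at a tuple $X$. Replacing $X$ by the direct sum of $d$ copies, we may assume that its dimension is $dk$. Put $T=X-V\otimes I_k$. The rational function $\tau\mapsto\Phi(V\otimes I_k+\tau T)$ is regular at $0$ and at $1$, and its Taylor series at $0$ vanishes. Hence $\Phi(X)=0$.

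For part~3, keep the components of degrees $0,\ldots,K$ of the matrix at each gate. Those of degree zero are constants, namely the values of the gates at $V$. Sums and products are handled as usual. For $h=g^{-1}$ use $h_0=g_0^{-1}$ and $h_j=-h_0\sum_{i=1}^jg_ih_{j-i}$.
\end{proof}

\section{The Rank of a Polynomial Matrix in Small Dimension}\label{sec:rank}

In this section $Q$ is an $m\times m$ polynomial matrix of degree at most $D\ge1$. The first lemma lowers the dimension at a small cost in rank.

\begin{lemma}\label{lem:delete}
Let $\rho$ be an integer with $1\le\rho\le m$, and let $X$ be a tuple of dimension $k+1$ with $\rank Q(X)\ge\rho(k+1)$. Then there is a tuple $X'$ of dimension $k$ with
\[
\rank Q(X')\ge\rho k-mD .
\]
Over $\Q$, if the entries of $Q$ are given by circuits, then $X'$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
Choose distinct nonzero $\theta_1,\ldots,\theta_{k+1}\in\F$, and define a line of tuples by
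\[
X_a(\tau)=\diag\bigl(1-\tau/\theta_1,\ldots,1-\tau/\theta_{k+1}\bigr)\,X_a\qquad(1\le a\le n).
\]
The entries of $Q(X(\tau))$ have degree at most $D$ in $\tau$. Since $X(0)=X$, this matrix has a square submatrix $M(\tau)$ of size $\rho(k+1)$ with $\det M(0)\neq0$. The nonzero polynomial $\det M(\tau)$ has degree at most $\rho D(k+1)$. So for some $i$ it vanishes at $\theta_i$ to order at most $\rho D$.

The corank of $M(\theta_i)$ is at most this order. Indeed, if the corank is $c$, then after a constant change of basis $c$ columns of $M(\tau)$ are divisible by $\tau-\theta_i$. Hence
\[
\rank Q(X(\theta_i))\ge\rho(k+1)-\rho D .
\]
Row $i$ of every $X_a(\theta_i)$ is zero. Let $X'$ be obtained from $X(\theta_i)$ by deleting row and column $i$. After reordering indices,
\[
X_a(\theta_i)=\begin{bmatrix}X'_a&*\\0&0\end{bmatrix},
\qquad
Q(X(\theta_i))=\begin{bmatrix}Q(X')&*\\0&Q(0)\end{bmatrix}.
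\]
Deleting the last $m$ columns lowers the rank by at most $m$. Therefore
\[
\rank Q(X')\ge\rho(k+1)-\rho D-m=\rho k-\rho(D-1)-m\ge\rho k-mD .
\]
Over $\Q$, take $\theta_i=i$ and try every $i$.
\end{proof}

The second lemma recovers the loss. Its constructive part uses a cyclic division algebra, following \cite{IQS17,IQS18}. We include the proof because those papers state it for linear pencils.

\begin{lemma}\label{lem:round}
For every tuple $X$ of dimension $k$ there is a tuple $X'$ of dimension $k$ with
\[
\rank Q(X')\ge k\,\lceil\rank Q(X)/k\rceil .
\]
Over $\Q$, if the entries of $Q$ are given by circuits, then such an $X'$ with entries in $\{0,\ldots,mkD\}$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
The rank at the generic tuple is at least $\rank Q(X)$, and it is a multiple of $k$ by Fact~\ref{fact:amitsur}. It is attained over the infinite field $\F$.

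For the algorithm, let $\zeta$ be a primitive $k$th root of unity and $L=\Q(\zeta)$. Let $U=\diag(1,\zeta,\ldots,\zeta^{k-1})$, and let $W$ be the cyclic shift. The matrices $U^iW^j$ with $0\le i,j<k$ form a basis of $\M_k(L)$. Write $X_a=\sum c_{aij}U^iW^j$. For two indeterminates $u,w$, put
\[
\widetilde X_a=\sum c_{aij}(uU)^i(wW)^j .
\]
Consider the $L$-algebra generated by $uU$ and $wW$. The lexicographically leading coefficient in $u,w$ of a nonzero element is a nonzero multiple of some $U^iW^j$, so the algebra is a domain. It is spanned by $k^2$ elements over the central subring $L[u^k,w^k]$. Its span over $L(u^k,w^k)$ is thus a finite-dimensional domain, that is, a division algebra. Hence $\rank Q(\widetilde X)$ is a multiple of $k$. Setting $u=w=1$ shows that it is at least $\rank Q(X)$.

Minors of $Q(\widetilde X)$ have degree at most $mk^2D$ in each of $u$ and $w$. So this rank is attained at some $(u,w)\in\{0,\ldots,mk^2D\}^2$, which we find by exhaustive search and linear algebra over $L$. Finally, replace the $nk^2$ entries of the resulting tuple one at a time by elements of $\{0,\ldots,mkD\}$, without lowering the rank. This is possible because a nonzero minor has degree at most $mkD$ in each entry.
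\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, part 1]
Let $\rho=\ncrank Q$, which we may assume is positive. By Fact~\ref{fact:free}, the rank in dimension $k$ never exceeds $\rho k$, and this value is attained in some dimension. Taking direct sums, it is attained in arbitrarily large dimensions. Suppose that it is attained in dimension $k+1$, where $k>mD$. Lemma~\ref{lem:delete} gives rank at least $\rho k-mD>(\rho-1)k$ in dimension $k$, and Lemma~\ref{lem:round} raises this to $\rho k$. Downward induction on $k$ completes the proof.
\end{proof}

\begin{remark}
Some dependence on each parameter is necessary. For $m=1$ the dimension must exceed $D/2$ by the Amitsur--Levitzki theorem \cite{AL50}. For $D=1$ it must grow with $m$ \cite{DM18}.
\end{remark}

\section{The Order of Vanishing of a Polynomial in an Inverse Matrix}\label{sec:order}

Put $\ell(m,D)=m^2D^2+2D+2$. This section proves the following substitute for Sch\"utzenberger's bound.

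\begin{theorem}\label{thm:order}
Let $D,E\ge1$, and let $Q$ be an $m\times m$ polynomial matrix of degree at most $D$ with $Q(0)$ invertible. Let $f\in\F\ser{\x}$ be a polynomial of degree at most $E$ in $\x$ and the entries of $Q^{-1}$. If $f\neq0$, then $\ord f<E\cdot\ell(m,D)$.
\end{theorem}

We start with a single Schur complement.

\begin{lemma}\label{lem:schur}
Let $B$ be a $t\times t$ polynomial matrix with $B(0)$ invertible. Let $b$ be a row and $c$ a column of polynomials, and let $\alpha$ be a polynomial. Suppose that $B,b,c,\alpha$ have degree at most $D$. If $f=\alpha+bB^{-1}c$ is nonzero, then $\ord f\le(t+1)D$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:amitsur}, the lowest homogeneous component of $f$ is invertible at a tuple $X$ of some dimension $k$. So the power series $\det f(\tau X)$ has order exactly $k\cdot\ord f$ in $\tau$. We have
\[
\det\begin{bmatrix}B(\tau X)&c(\tau X)\\-b(\tau X)&\alpha(\tau X)\end{bmatrix}
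=\det B(\tau X)\cdot\det f(\tau X),
\]
and $\det B(\tau X)$ has order zero. The left side is therefore a nonzero polynomial of order $k\cdot\ord f$. Its degree is at most $(t+1)kD$.
\end{proof}

Write $Q=(I-H)\,Q(0)$, so that $H(0)=0$ and $\deg H\le D$. Let $Y=(I-H)^{-1}$, and let $H_1,\ldots,H_m$ be the rows of $H$. Let $\cS$ be the space of all series
\begin{equation}\label{eq:S}
\alpha+\sum_jp_jYq_j ,
\end{equation}
where $\alpha$ is a polynomial, the $p_j$ are rows of polynomials and the $q_j$ are columns of polynomials, all of degree at most $D$. The number of terms is not restricted. The space $\cS$ is finite-dimensional. It contains $1$, the variables, and the entries of $Q^{-1}=Q(0)^{-1}Y$.

From $Y=I+HY$ and \eqref{eq:product} we get $\partial_aY=(\partial_aH)Y$ for each letter $a$. Writing $p(0)_i$ for the $i$th entry of $p(0)$, we obtain
\begin{equation}\label{eq:step}
\partial_a(pYq)=(\partial_ap)\,Yq+\sum_{i=1}^m(\partial_aH_i)\,Y\,\bigl(p(0)_i\,q\bigr)+p(0)\,\partial_aq .
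\end{equation}
So $\cS$ is closed under left quotients. By the symmetric computation with $Y=I+YH$, it is closed under right quotients.

\begin{lemma}\label{lem:linear}
Every nonzero $f\in\cS$ satisfies $\ord f<\ell(m,D)$.
\end{lemma}

\begin{proof}
Write $f$ as in \eqref{eq:S}, and let $u=a_1\cdots a_t$ be a word. We claim that
\begin{equation}\label{eq:quotient}
\partial_uf=\alpha'+\sum_j(\partial_up_j)\,Yq_j+\sum_{r=1}^{t}\sum_{i=1}^m(\partial_{a_r\cdots a_t}H_i)\,Y\,q'_{r,i}
\end{equation}
for some polynomial $\alpha'$ and columns $q'_{r,i}$ of degree at most $D$. This is clear for $t=0$. For the inductive step, apply \eqref{eq:step} with $a=a_{t+1}$ to each term. The first summands of \eqref{eq:step} extend the existing quotients by $a_{t+1}$. The second summands all have one of the $m$ left factors $\partial_{a_{t+1}}H_i$, so together they form the $m$ terms with $r=t+1$. The third summands are polynomials of degree at most $D$.

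Now take $t=D+1$. If $\partial_uf=0$ for every word $u$ of this length, then $f$ is a polynomial of degree at most $D$, and we are done. Otherwise fix $u$ with $\partial_uf\ne0$. In \eqref{eq:quotient} the sum over $j$ vanishes, and so do the terms with $r=1$, because $|u|>D$. At most $mD$ terms remain. Hence $\partial_uf=\alpha'+bB^{-1}c$, where $B$ is block diagonal with $mD$ copies of $I-H$, and $b$ and $c$ have degree at most $D$. By Lemma~\ref{lem:schur},
\[
\ord f\le D+1+\ord\partial_uf\le D+1+(m^2D+1)D<\ell(m,D).\qedhere
\]
\end{proof}

For a series $f$ and a polynomial $p$, put $(f,p)=\sum_w[w]f\cdot[w]p$. We say that $f$ \emph{annihilates} a set of polynomials if this pairing vanishes on it.

\begin{lemma}\label{lem:ideals}
If $f$ and $g$ annihilate the two-sided ideals $J_1$ and $J_2$ respectively, then $fg$ annihilates $J_1J_2$.
\end{lemma}

\begin{proof}
For words $u$ and $v$,
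\[
[uv](fg)=\sum_{u=u'u''}[u']f\cdot[u''v]g+\sum_{\substack{v=v'v''\\ |v'|\ge1}}[uv']f\cdot[v'']g .
\]
Define linear maps on polynomials by their values on words:
\[
\varphi(u)=\sum_{u=u'u''}([u']f)\,u'',\qquad \psi(v)=\sum_{v=v'v'',\ |v'|\ge1}([v'']g)\,v' .
\]
By bilinearity, $(fg,pq)=(g,\varphi(p)\,q)+(f,p\,\psi(q))$ for all polynomials $p,q$. If $p\in J_1$ and $q\in J_2$, then $\varphi(p)q\in J_2$ and $p\psi(q)\in J_1$, so both terms vanish.
\end{proof}

The last step is a standard way of bounding the length of the words needed to span an algebra that has a nilpotent ideal.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\ell=\ell(m,D)$, and let $J$ be the set of polynomials annihilated by every series in $\cS$. Since $\cS$ is closed under left and right quotients, $J$ is a two-sided ideal.

By Lemma~\ref{lem:linear}, a series in $\cS$ is determined by its coefficients on words of length less than $\ell$. These coefficient functionals therefore span the dual space of $\cS$. So for every word $w$ of length $\ell$ there is a polynomial $p_w$ of degree less than $\ell$ with $w-p_w\in J$.

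As $1\in\cS$, the series $f$ is a linear combination of products of exactly $E$ elements of $\cS$. By Lemma~\ref{lem:ideals}, it annihilates $J^E$. Let $w$ be a word of length at least $E\ell$, and write $w=w_1\cdots w_Ev$ with $|w_i|=\ell$. The polynomial
\[
(w_1-p_{w_1})\cdots(w_E-p_{w_E})\,v
\]
lies in $J^E$, and it equals $w$ plus a combination of strictly shorter words. So $[w]f$ is a linear combination of coefficients of $f$ on shorter words. Hence $w$ cannot be a shortest word with nonzero coefficient in $f$.
\end{proof}

\section{Putting It All Together}\label{sec:together}

\subsection*{The dimension bound}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, part 2]
Let $d=mD+1\le2mD$. By part~1 there is a tuple $V$ of dimension $d$ with $Q(V)$ invertible. The matrix $Q(V+Z)$ has size $md$, degree at most $D$, and an invertible constant term. Each entry of $\rr(V+Z)$ is a polynomial of degree at most $E$ in the new variables and the entries of $Q(V+Z)^{-1}$. By Lemma~\ref{lem:shift}, some entry is nonzero. By Theorem~\ref{thm:order}, its order $K$ satisfies
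\[
K+1\le E\cdot\ell(md,D)\le E\,(4m^4D^4+2D+2)\le8E(mD)^4 .
\]
By Lemma~\ref{lem:shift} again, $\rr$ is defined and nonzero at a tuple of dimension $N_0=d(K+1)\le16E(mD)^5$.

If $N\ge18E(mD)^5$, then $N-N_0>mD$. By part~1, $Q$ is invertible at some tuple of dimension $N-N_0$. At the direct sum of the two tuples, $\rr$ is defined and nonzero. By Fact~\ref{fact:amitsur}, it is invertible at some tuple of dimension $N$.
\end{proof}

\subsection*{The black-box test}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the notation of Definition~\ref{def:stage}. For each of the at most $s$ subformulas $\Psi'$ of the $\Psi_i$, the polynomial matrix $A_{\Psi'}(g)$ has size at most $2s$ and degree at most $D$. Since the circuit is correct, Fact~\ref{fact:pencil} shows that it is invertible over the free skew field.

Let $Q$ be the block diagonal matrix with blocks $A_{\Psi_1}(g),\ldots,A_{\Psi_h}(g)$, padded with an identity block to size $m=2s$. Each $\Psi_i(g)$ is an entry of $Q^{-1}$. So $\rr$ has the form required in Theorem~\ref{thm:dimension} with $E=D$, and $N=18D(2sD)^5$.

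Let $\xi$ be the generic tuple of dimension $N$, and let $\Delta=\det Q(\xi)$. By Cramer's rule, the entries of $\Delta^D\rr(\xi)$ are polynomials of degree at most $D(2sDN+1)$. By the two parts of Theorem~\ref{thm:dimension}, the polynomial
\[
\Pi=\det\bigl(\Delta^D\rr(\xi)\bigr)\cdot\prod_{\Psi'}\det A_{\Psi'}(g(\xi))
\]
is nonzero. Its degree is at most $DN(2sDN+1)+2s^2DN\le5s^2D^2N^2$. At any tuple where $\Pi\neq0$, the circuit is defined, by Fact~\ref{fact:pencil}, and its value is invertible. The Schwartz--Zippel lemma \cite{Sch80,Zip79} gives the stated probability.

The algorithm answers ``nonzero'' exactly when the circuit returns a nonzero matrix. By Fact~\ref{fact:free}, it never does so for a circuit that computes zero.
\end{proof}

\subsection*{Deterministic reduction to the division-free case}

The rank algorithm has the same outline as that of \cite{IQS18}: increase the rank in a larger dimension, round it up, and return to the original dimension. Lemmas~\ref{lem:schur} and~\ref{lem:delete} replace the two steps there that need a linear pencil.

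\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\emph{Part 1.} We may pad the input to an $m\times m$ matrix $Q$ of degree at most $D$. Let $d=mD+1$. We maintain an integer $\rho$ and a tuple $V$ of dimension $d$, with entries in $\{0,\ldots,mdD\}$, such that $R=\rank Q(V)\ge\rho d$. Initially $\rho=0$ and $V=0$.

Permute the rows and columns so that
\[
Q(V+Z)=\begin{bmatrix}B&C\\C'&G\end{bmatrix},
\]
where $B$ has size $R$ and an invertible constant term. Let $\Sigma=G-C'B^{-1}C$. By Lemma~\ref{lem:schur}, a nonzero entry of $\Sigma$ has order at most $(R+1)D$. The recurrences in the proof of Lemma~\ref{lem:shift} give polynomial-size division-free circuits for the homogeneous components of $\Sigma$ up to this degree. So the oracle decides whether $\Sigma=0$.

Suppose that $\Sigma=0$. For every tuple $T$ of dimension $dk$, the matrix $Q(V\otimes I_k+\tau T)$ has rank $Rk$ over $\Q(\tau)$. Setting $\tau=1$ shows that $Q$ has rank at most $Rk$ at every tuple of dimension $dk$. By part~1 of Theorem~\ref{thm:dimension}, $\ncrank Q=R/d$. We output this number and $V$.

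Otherwise let $\sigma$ be a nonzero homogeneous component of an entry of $\Sigma$, of degree $K\le(R+1)D$. We find a word $w$ with $[w]\sigma\ne0$ one letter at a time, by asking the oracle whether $\partial_u\sigma=0$ for a prefix $u=b_1\cdots b_t$. A circuit for $\partial_u\sigma$ is obtained from that for $\sigma$ by substituting
\[
\sum_{j:\,b_j=b}e_{j,j+1}+b\,e_{t+1,t+1}
\]
for each variable $b$ and taking the $(1,t+1)$ entry.

Put $X=V\otimes I_{K+1}+T_w$, a tuple of dimension $k=d(K+1)$. At $T_w$ the matrix $B$ is invertible and $\Sigma$ is nonzero. Therefore $\rank Q(X)>R(K+1)\ge\rho k$. Lemma~\ref{lem:round} raises the rank to at least $(\rho+1)k$. We now apply Lemma~\ref{lem:delete} followed by Lemma~\ref{lem:round}, $k-d$ times. All dimensions involved exceed $mD$, so we end with a tuple of dimension $d$ at which $Q$ has rank at least $(\rho+1)d$. We replace $V$ by this tuple and $\rho$ by $\rho+1$.

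There are at most $m+1$ rounds. Each use of Lemma~\ref{lem:round} returns small integer entries, so all numbers have polynomial length.

\emph{Part 2.} Apply part~1 to the block diagonal matrix of all the $A_{\Psi'}(g)$. By Fact~\ref{fact:pencil}, it has full rank exactly when the circuit is correct. In that case we obtain a tuple $V$ of polynomial dimension $d$ at which the circuit is defined.

Let $Q$ be as in the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:shift}, and Theorem~\ref{thm:order} applied to $Q(V+Z)$, we have $\rr=0$ if and only if all homogeneous components of $\rr(V+Z)$ of degree less than $D\cdot\ell(2sd,D)$ vanish. Lemma~\ref{lem:shift} gives polynomial-size circuits for these components, and we submit them to the oracle.

The constants in these circuits are the values of the gates at $V$. Those of the formula gates are blocks of inverses of matrices of polynomial size and bit length. The other gates belong to circuits of formal degree at most $D$. So all constants can be computed in polynomial time.
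\end{proof}

\subsection*{Elimination of divisions}

Once a point of small dimension in the domain is known, the argument is that of Hrube\v{s} and Wigderson \cite{HW15}.

\begin{proof}[Proof of Corollary~\ref{cor:division}]
Let $\Phi$ be the circuit. The proof of Theorem~\ref{thm:main} works over any infinite field. It gives one dimension $N=\poly(s,D)$ in which the input of each inverse gate is defined and invertible on a dense open set. A tuple $V$ in the intersection of these sets lies in the domain of $\Phi$.

Lemma~\ref{lem:shift}, applied to $\Phi-f$, gives $\Phi(V+Z)=f(V+Z)$. The entries of this matrix have degree at most $\deg f$, so by the same lemma they have division-free circuits of size $\poly(s,N,\deg f)$. Substitute $Z_a=x_aI_N-V_a$. The $(1,1)$ entry then computes $f$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that, with one inversion stage, the matrix dimension needed for identity testing is bounded in terms of degrees and the size of the inverted matrix. The size of a linear representation plays no role. For this class, inverses also add no difficulty to white-box derandomization.

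The next case is that of two stages, which includes all polynomial-degree circuits of inversion height two. For those circuits Theorem~\ref{thm:dimension} supplies a point in the domain, but we have no polynomial bound on the order of vanishing there. The entries of the matrix to be inverted now have poles. In dimension $k$ a line meets about $k$ of them, and our bound on the pole order of the determinant at each one is also proportional to $k$. The resulting degree bound is quadratic in $k$, whereas Lemmas~\ref{lem:delete} and~\ref{lem:schur} need a linear one.

It also remains open whether polynomial dimension suffices for circuits of exponential degree, and whether Theorem~\ref{thm:reduction} has a black-box form that turns hitting sets for division-free circuits into hitting sets for circuits with one inversion stage.

\begin{thebibliography}{ACGMR23}

\bibitem[Ami66]{Ami66}
S.~A. Amitsur. Rational identities and applications to algebra and geometry. \emph{J. Algebra} 3:304--359, 1966.

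\bibitem[AL50]{AL50}
S.~A. Amitsur and J.~Levitzki. Minimal identities for algebras. \emph{Proc. Amer. Math. Soc.} 1:449--463, 1950.

\bibitem[ACDM19]{ACDM19}
V.~Arvind, A.~Chatterjee, R.~Datta and P.~Mukhopadhyay. Efficient black-box identity testing for free group algebras. In \emph{APPROX/RANDOM}, 2019.

\bibitem[ACGMR23]{ACGMR23}
V.~Arvind, A.~Chatterjee, U.~Ghosal, P.~Mukhopadhyay and C.~Ramya. On identity testing and noncommutative rank computation over the free skew field. In \emph{ITCS}, 2023.

\bibitem[ACM22]{ACM22}
V.~Arvind, A.~Chatterjee and P.~Mukhopadhyay. Black-box identity testing of noncommutative rational formulas of inversion height two in deterministic quasipolynomial-time. arXiv preprint, February 2022.

\bibitem[ACM24]{ACM24}
V.~Arvind, A.~Chatterjee and P.~Mukhopadhyay. Black-box identity testing of noncommutative rational formulas in deterministic quasipolynomial time. In \emph{STOC}, 2024.

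\bibitem[BR11]{BR11}
J.~Berstel and C.~Reutenauer. \emph{Noncommutative Rational Series with Applications}. Cambridge University Press, 2011.

\bibitem[BW05]{BW05}
A.~Bogdanov and H.~Wee. More on noncommutative polynomial identity testing. In \emph{CCC}, 2005.

\bibitem[Coh95]{Coh95}
P.~M. Cohn. \emph{Skew Fields: Theory of General Division Rings}. Cambridge University Press, 1995.

\bibitem[DM17]{DM17}
H.~Derksen and V.~Makam. Polynomial degree bounds for matrix semi-invariants. \emph{Adv. Math.} 310:44--63, 2017.

\bibitem[DM18]{DM18}
H.~Derksen and V.~Makam. On non-commutative rank and tensor rank. \emph{Linear and Multilinear Algebra} 66(6):1069--1084, 2018.

\bibitem[GGOW16]{GGOW16}
A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson. A deterministic polynomial time algorithm for non-commutative rational identity testing. In \emph{FOCS}, 2016.

\bibitem[HW15]{HW15}
P.~Hrube\v{s} and A.~Wigderson. Non-commutative arithmetic circuits with division. \emph{Theory of Computing} 11:357--393, 2015.

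\bibitem[IQS17]{IQS17}
G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam. Non-commutative Edmonds' problem and matrix semi-invariants. \emph{Computational Complexity} 26:717--763, 2017.

\bibitem[IQS18]{IQS18}
G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \emph{Computational Complexity} 27:561--593, 2018.

\bibitem[Nis91]{Nis91}
N.~Nisan. Lower bounds for non-commutative computation. In \emph{STOC}, 1991.

\bibitem[OAI26]{OAI26}
OpenAI. Polynomial hitting lists for noncommutative rational formulas. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Row80]{Row80}
L.~H. Rowen. \emph{Polynomial Identities in Ring Theory}. Academic Press, 1980.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27:701--717, 1980.

\bibitem[Vol18]{Vol18}
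J.~Vol\v{c}i\v{c}. Matrix coefficient realization theory of noncommutative rational functions. \emph{J. Algebra} 499:397--437, 2018.

\bibitem[Zip79]{Zip79}
R.~Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 1979.

\end{thebibliography}

\end{document}
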